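\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Exact mixing rates for linked twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mixing rate of linear toral linked twist maps, with arbitrary widths and twist numbers, whenever the product of the shear strengths is positive (co-twisting) or less than $-4$ (counter-twisting). For all H\"older observables the correlation at time $n$ is $K_n/n+o(1/n)$. Here $K_n$ is an explicit bilinear form, periodic in $n$, carried by the boundary and finitely many periodic segments. Birkhoff sums obey a central limit theorem with normalisation $\sqrt{n\log n}$. The proofs rest on a growth lemma which holds however weak the hyperbolicity.
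\end{abstract}

\section{Introduction}

Linked twist maps (LTMs) compose two shears supported on crossing annuli. They are classical examples of non-uniform hyperbolicity \cite{BE80,Woj80,Prz83} and a standard model for stirring a viscous fluid in a vessel with walls \cite{SOW06}. In that role one wants to know how fast they mix. We answer this question for linear LTMs on the torus.

Fix $0<a,b<1$ and non-zero integers $k,l$, and put $\alpha=k/a$, $\beta=l/b$. In $\mathbb{R}^2/\mathbb{Z}^2$ take the annuli $P=\{0\le y\le a\}$ and $Q=\{0\le x\le b\}$, with $R=P\cup Q$ and $S=P\cap Q$. Let
\[
F(x,y)=(x+\alpha y,\,y)\ \text{ on }P,\qquad G(x,y)=(x,\,y+\beta x)\ \text{ on }Q,
\]
each extended by the identity. The LTM $H=G\circ F$ is a homeomorphism of $R$ preserving the area $m$. We write $\mu=m/m(R)$. The map is \emph{co-twisting} if $\alpha\beta>0$ and \emph{counter-twisting} if $\alpha\beta<0$. Throughout we assume
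\begin{equation}\label{eq:range}
\alpha\beta>0\qquad\text{or}\qquad\alpha\beta<-4,
\end{equation}
which is the range where the classical cone argument gives hyperbolicity.

Co-twisting maps are Bernoulli \cite{Woj80,Prz83}. For single co-twists, Springham and Sturman \cite{SS14} bounded correlations by $O(1/n)$; see \cite{SS13} for the role of the boundary. For their example, Vaienti and Zhang \cite{VZ16} relate the correlations of observables supported in $S$ to the tail of the return time. Much less is known about counter-twisting maps. Przytycki \cite{Prz83} proved the Bernoulli property for $|k|,|l|\ge2$ and $\alpha\beta$ below about $-17.24$, and Pathak \cite{Pat23} proved ergodicity below about $-12.04$. Myers Hill \cite{MH23} proved the Bernoulli property in the symmetric family $k=-l=1$, $a=b$, for $2.1319\ldots<\alpha<3$. We know of no earlier bound on the mixing rate of any counter-twisting LTM.

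The rate is governed by the orbits which avoid $S$. Suppose $y\in[0,a]$, and $\alpha y$ is rational with denominator $q$, where $qb<1$. On the circle at height $y$, the points whose orbits miss $S$ form $q$ open intervals of length $1/q-b$. We call these \emph{gaps} of period $q$, and define vertical gaps in $Q$ in the same way. There are finitely many gaps, and $H$ permutes them. Four of them, the \emph{walls} $I_0,\dots,I_3$, form $\partial R$; the others are \emph{interior}. Orient each wall in the direction in which nearby points drift. If $\alpha\beta<0$ these orientations run once round $\partial R$, and we number the walls in that order, modulo $4$.

Put $ds=dx/\sqrt{|\alpha|}$ on horizontal gaps, $ds=dy/\sqrt{|\beta|}$ on vertical gaps, and $I(\varphi)=\int_I\varphi\,ds$. Let
\[
\rho(\Lambda)=\frac{2\log\Lambda}{\Lambda-\Lambda^{-1}} .
\]
For counter-twisting maps set $\rho_0=\rho(\sqrt{|\alpha\beta|})$, and $\rho_I=\rho(q|\alpha\beta|-1)$ for an interior gap $I$ of period $q$. For co-twisting maps set $\rho_0=\rho_I=0$. Define
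\begin{multline*}
K_n(\varphi,\psi)=\sum_{i=0}^3\Bigg(\iint_{\substack{s,s'\in I_i\\ s<s'}}\varphi(s)\psi(s')\,ds\,ds'+\sum_{j\ge1}\rho_0^{\,j}\,I_i(\varphi)\,I_{i+j}(\psi)\Bigg)\\
+\sum_{I\text{ interior}}\frac{1+\rho_I}{1-\rho_I}\,I(\varphi)\,I(\psi\circ H^n).
\end{multline*}
This is periodic in $n$; let $\bar K$ be its mean over a period. Fix $\kappa\in(0,1]$ and let $\|\cdot\|$ be the $\kappa$-H\"older norm on $R$. Our main results are the following.

\begin{thm}\label{thm:rate}
Assume \eqref{eq:range}. For all $\kappa$-H\"older $\varphi,\psi:R\to\mathbb{R}$ of mean zero,
\[
\int_R\varphi\cdot\psi\circ H^n\,dm=\frac{K_n(\varphi,\psi)}{n}+o\Big(\frac1n\Big).
\]
The left side is at most $C\|\varphi\|\|\psi\|/n$ in modulus, where $C$ depends only on $H$ and $\kappa$.
\end{thm}

\begin{thm}\label{thm:clt}
Assume \eqref{eq:range}. Let $\varphi$ be H\"older of mean zero, $S_n\varphi=\sum_{i<n}\varphi\circ H^i$ and $\sigma^2=\bar K(\varphi,\varphi)/m(R)$. With respect to $\mu$,
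\[
\frac{S_n\varphi}{\sqrt{n\log n}}\ \Longrightarrow\ \mathcal N(0,\sigma^2),\qquad \frac{\operatorname{Var}S_n\varphi}{n\log n}\ \longrightarrow\ 2\sigma^2 .
\]
Moreover $\sigma^2>0$ unless $\varphi$ integrates to zero over every wall and over the orbit of every interior gap.
\end{thm}

In particular the rate $1/n$ is attained by all $\varphi=\psi$ outside a subspace of finite codimension. In the symmetric family the theorems cover every $\alpha>2$, while for $\alpha<2$ the map is not ergodic (see \cite{MH23}). For example, if $2<\alpha\le3$ and $\varphi,\psi$ are H\"older and vanish on the gaps, then $n$ times their correlation with respect to $\mu$ tends to
\[
\frac{\mu(\varphi)\mu(\psi)}{\alpha(2\alpha-1)}\left(2(\alpha-1)^2\,\frac{1+\rho(\alpha)}{1-\rho(\alpha)}+(\alpha-2)^2\,\frac{1+\rho(2\alpha^2-1)}{1-\rho(2\alpha^2-1)}\right).
\]

The main difficulty is that singularities cut unstable segments while weak shears barely stretch them. The one-step estimate of \cite{MH23} fails below $\alpha\approx2.1319$, and the singularities of higher iterates are too intricate to list. We avoid listing them. Away from the ends of the gaps, the continuity of $H$ makes the complexity grow only linearly. Near the ends of the gaps the dynamics is self-similar. There a counter-twisting orbit passes from gap to gap, and its distance from the gap is multiplied each time by a uniformly distributed factor. The explicit law of this factor gives both the growth lemma and the constants $\rho$.

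Several ideas come from billiards. B\'alint and Gou\"ezel \cite{BG06} found such a multiplicative chain in the stadium, with $\Lambda=3$, and proved a non-standard central limit theorem there. The doubling of the variance was observed in \cite{BCD11}. Exact correlation asymptotics in the stadium, for observables supported in the inducing set, are in \cite{BMT21}, which builds on the renewal theory of \cite{Sar02,Gou04}. Linear complexity bounds go back to Bunimovich (see \cite{CM06}), and fractional powers in growth estimates appear in \cite{CZ09}. We also adapt the Hopf--Sinai argument \cite{LW95} and the coupling method \cite{Lin92,You99,BL02,CM06}. No earlier result on the ergodicity of LTMs is used.

Section \ref{sec:background} sets up the induced map and section \ref{sec:returns} describes its singularities. Section \ref{sec:growth} proves the growth lemma. In section \ref{sec:reference} we map all unstable segments close to a common one, and in section \ref{sec:coupling} we couple them. The theorems are proved in section \ref{sec:proof}.

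\section{Background results}\label{sec:background}

The reflection $x\mapsto b-x$ changes the signs of both $\alpha$ and $\beta$, so we take $\alpha>0$. From now on we use the coordinates $x/\sqrt{|\alpha|}$ and $y/\sqrt{|\beta|}$, again called $x,y$. Then $F$ and $G$ are shears of strengths $\lambda$ and $\pm\lambda$, where $\lambda=\sqrt{|\alpha\beta|}>1$ and the upper sign refers to co-twisting. Also $ds$ is length and $dm=\lambda\,dx\,dy$. Lengths are measured in the maximum norm. Constants $C,c>0$ and $\theta\in(0,1)$ depend only on $H$ and $\kappa$, and may change from line to line.

We let each shear take half a unit of time. Thus a point carries a \emph{phase} $0$ or $1$, with $H^{1/2}(z,0)=(Fz,1)$ and $H^{1/2}(z,1)=(Gz,0)$, and we identify $R$ with phase $0$. Let $\Phi$ be the first return map of $H^{1/2}$ to $S$, in either phase. It equals $F^r$ in phase $0$ and $G^r$ in phase $1$, where $r$ is the return time under that shear. Such a \emph{step} takes time $r-\frac12$ and changes the phase. The inverse $\Phi^{-1}$ has the same form with $x$ and $y$ exchanged, so every statement below has a time-reversed version.

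In phase $0$, a \emph{cell} consists of the points $z\in S$ which share the value of $r$ and the winding numbers of $Fz,\dots,F^rz$. It is the intersection of $S$ with finitely many half-planes bounded by lines $x+i\lambda y=\mathrm{const}$, $i\ge1$. Cells in phase $1$ are defined likewise. A \emph{$j$-cylinder} is a set of points visiting the same first $j$ cells. Cylinders are convex, and $\Phi^j$ is affine on each.

Let $\omega=\lambda$ in the co-twisting case, and let $\omega>1$ solve $\omega+\omega^{-1}=\lambda$ otherwise. A direction is unstable or stable if the following quantity lies in $[0,1/\omega]$:
\[
\begin{array}{c|cc}
 &\text{unstable}&\text{stable}\\ \hline
\text{phase }0&\pm\,dx/dy&-\,dy/dx\\
\text{phase }1&dy/dx&\mp\,dx/dy
\end{array}
\]

\begin{fact}\label{fact}
\begin{enumerate}[(a)]
\item $D\Phi$ maps unstable vectors to unstable vectors, stretching them by a factor which is at least $\omega$ and within $1$ of $r\lambda$. The same holds for $D\Phi^{-1}$ and stable vectors.
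\item Stable and unstable directions are uniformly transversal. The lines bounding the above half-planes are stable.
\item If $D\Phi^j$ stretches some unstable vector by $e$, then $\|(D\Phi^j)^{-1}\|\le Ce$.
\item During a step, the distance between two points of a cell is at most the larger of its initial and final values.
\end{enumerate}
\end{fact}

Parts (a) and (b) follow from $DF^r(g,1)=(g+r\lambda,1)$ and the analogous formula for $G$. For (c), $D\Phi^j$ has determinant $1$ and is diagonal in uniformly transversal bases. For (d), the distance in the lift is a convex function of the number of shears applied.

The \emph{stable leaf} of $z\in S$ is the intersection of all cylinders containing $z$. It is a segment, possibly trivial, in the unique direction $e^s(z)$ whose images are all stable. Its points are forward asymptotic under $H$. \emph{Unstable leaves} are defined using $\Phi^{-1}$. Distinct stable leaves are disjoint, which gives absolute continuity for free.

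\begin{lemma}\label{lem:ac}
Consider a measurable family of stable leaves which are all graphs over a common open interval. Over any compact subinterval, their union is the bi-Lipschitz image of the product of a subset of $\mathbb{R}$ with an interval. If each leaf crosses, over this subinterval, each member of a similar family of unstable leaves, then the two families give bi-Lipschitz product coordinates on the set of crossings.
\end{lemma}

\begin{proof}
The separation of two disjoint leaves is a non-vanishing affine function on the open interval. It therefore varies by a bounded factor on the compact subinterval. The second claim follows by transversality.
\end{proof}

We quote two results. The first is due to Coud\`ene \cite{Cou07}. Let $H$ be an invertible transformation of a metric space preserving a Borel probability measure, and let $\chi$ be a weak accumulation point in $L^2$ of a sequence $\psi\circ H^n$. Then, off a null set, $\chi(z)=\chi(z')$ whenever $z,z'$ are forward asymptotic or backward asymptotic.

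The second is the martingale central limit theorem \cite[Corollary 3.1]{HH80}. Suppose that the entries in the rows of a martingale difference array are bounded by constants tending to $0$, and that the sums of their conditional variances converge in probability to a constant $\sigma^2$. Then the row sums converge in law to $\mathcal N(0,\sigma^2)$.

\section{Structure of return times}\label{sec:returns}

Let $A\subset\partial S$ be the finite set of endpoints of gaps which lie in $S$, and let $d$ denote the distance to $A$. Each point of $A$ is periodic and its orbit meets $S$ nowhere else. So orbits starting in $S\setminus A$ never reach $A$.

The return time is locally bounded on $S\setminus A$. To see this for $F$, note that it is clear near any $z$ whose forward $F$-orbit enters the interior of $Q$. Any other $z$ lies on a vertical side of $S$, on a circle of period $q$ with $qb\le1$. If $qb<1$ then $z\in A$. If $qb=1$, the $q$ translates of the arc in $S$ tile the circle. A nearby orbit drifts slowly relative to this tiling, so it stays with one tile for $q$ consecutive iterates out of the first $2q$. Hence $r\le2q$ near $z$.

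Now let $z_*\in A$ be an end of a horizontal gap of period $q$ and length $\ell$; vertical gaps are symmetric. Near $z_*$ let $\xi\ge0$ be the distance from the vertical side of $S$. Let $\eta$ be the vertical displacement from $z_*$, with the sign for which $F^q$ adds $q\lambda\eta$ to $\xi$. The maps
\begin{equation}\label{eq:short}
F^q:(\xi,\eta)\mapsto(\xi+q\lambda\eta,\ \eta),\qquad G:(\xi,\eta)\mapsto(\xi,\ \eta\pm\lambda\xi)
\end{equation}
give the step of $\Phi$ whenever the image lies in $S$. We call these steps \emph{short}. The $G$-step can fail to be short only if $z_*$ is a corner of $S$, where it is also the end of a vertical wall.

In the \emph{exit sector} $\xi+q\lambda\eta<0$ the $F$-step is \emph{long}. The point drifts along the gap at \emph{height} $h=|\eta|$, moving $\lambda h$ per unit time relative to the periodic motion of the gap. It returns near the point of $A$ on the opposite side of $S$, with new coordinates $0\le\xi<q\lambda h$ and $\eta=h$. The exit sector is divided into \emph{long cells}
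\begin{equation}\label{eq:long}
\xi+r\lambda\eta\le-\ell<\xi+(r-q)\lambda\eta ,
\end{equation}
where $r$ runs over the large integers in one residue class modulo $q$. We call the two lines in \eqref{eq:long} the \emph{long sides} of the cell. On this cell $h=\ell/(\lambda r)+O(r^{-2})$. Apart from long cells there are only finitely many cells.

If an unstable segment crosses a long cell from one long side to the other, we call its image \emph{full}. A full segment $W$ runs from $\xi=0$ to $\xi=q\lambda h$, where $\eta=h(1+O(h))$ along it. We call $h$ its height, so that
\begin{equation}\label{eq:full}
|W|=q\lambda h,\qquad d(W):=\inf_Wd=h(1+O(h)).
\end{equation}
An unstable segment meets the long cells near $z_*$ in a subsegment, and at most two of the resulting images fail to be full.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(a)]
\item We have $r\le C/d$ and $C^{-1}d\le d\circ\Phi\le Cd$.
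\item In the co-twisting case, after a long step all steps are short and do not decrease $d$, for as long as the orbit stays near $A$.
\item In the counter-twisting case, at least one of any four consecutive steps near $A$, but not in $A$, is long. Suppose a long step ends at $(\xi,\eta)=(q\lambda hu,h)$, with $0\le u<1$. Then the next long step has height $h\zeta(u)$. It runs along the next wall if we are at a corner, and back along the same gap otherwise. The function $\zeta$ is Lipschitz, and if $u$ is uniform on $[0,1]$ then $\zeta(u)$ is uniform on $[1/\Lambda,\Lambda]$. Here $\Lambda=\lambda$ at a corner and $\Lambda=q\lambda^2-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds in (a) follow from the description above, and the lower bound is the upper bound for $\Phi^{-1}$. For (b), both maps \eqref{eq:short} preserve the quadrant $\xi,\eta\ge0$ and do not decrease either coordinate there.

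For (c), suppose three consecutive steps $F^q,G,F^q$ are short. The successive values of $\xi$ are non-negative and satisfy $\xi_0+\xi_2=(2-q\lambda^2)\xi_1$. So they all vanish, and the point is $z_*$. This proves the first claim.

Now start from $(q\lambda hu,h)$. Applying $G$ gives $\eta_1=h(1-q\lambda^2u)$. Away from a corner, $F^q$ then gives $\xi_1=q\lambda h(1-\Lambda u)$. If $u>1/\Lambda$ this step is long, at height $|\eta_1|$. Otherwise the following $F$-step is long, at height $|\eta_1-\lambda\xi_1|$.

At a corner $q=1$ and $S$ is the quadrant $\xi,\eta\ge0$. If $u>\lambda^{-2}$ the first $G$-step is long, at height $\lambda hu$. Otherwise the following $G$-step is long, at height $\lambda hu+\lambda\eta_1$. In the two cases respectively,
\[
\zeta(u)=\begin{cases}\Lambda-(\Lambda^2-1)u,&u\le1/\Lambda,\\(\Lambda+1)u-1,&u\ge1/\Lambda,\end{cases}
\qquad
\zeta(u)=\begin{cases}\lambda-\lambda(\lambda^2-1)u,&u\le\lambda^{-2},\\ \lambda u,&u\ge\lambda^{-2}.\end{cases}
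\]
Each branch is affine and onto $[1/\Lambda,\Lambda]$.
\end{proof}

For the uniform variable $\zeta$ we have $\E\zeta^{-1}=\rho(\Lambda)$ and $\E\zeta^{-2}=1$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\zeta^{-s}<1\qquad\text{for }0<s<2 .
\end{equation}
Part (c) also shows the following. Pick a point uniformly on a full segment of height $h$. Outside an event of probability $O(h)$, its next long step again produces a full segment, of height $h\zeta(u)(1+O(h))$ with $u$ uniform. Indeed, the exceptional points make that step in one of at most four long cells, and $h$ varies by $O(h^2)$ on each.

Away from $A$ we need only a soft bound on the number of cylinders.

\begin{lemma}\label{lem:complexity}
There is $C$ such that, for every $N\ge1$, every $z\in S\setminus A$ has a neighbourhood meeting at most $CN$ of the $N$-cylinders with non-empty interior.
\end{lemma}

\begin{proof}
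By Lemma \ref{lem:local}(a), points near $z$ complete $N$ steps in bounded time. Let $T$ be the largest such time attained arbitrarily close to $z$. The cylinder of a nearby point $z'$ is determined by which of the points $H^tz'$, $t\le T$, lie in $S$. This is in doubt only when $H^tz\in\partial S$. Since $H^t$ is a piecewise affine homeomorphism of the torus, $H^{-t}\partial S$ then consists locally of two rays from $z$. The rays divide a neighbourhood of $z$ into sectors, and each sector in $S$ lies in a single cylinder. So it suffices to show that there are at most $CN$ such times.

Take $z'$ arbitrarily close to $z$ and attaining $T$, and consider one of its $N$ steps, say an $F$-step. Between the ends of this step the orbit of $z$ lies in the closure of $P\setminus Q$, where $G$ is the identity. It therefore follows an $F$-orbit, and can meet $\partial S$ only at the two points of the vertical sides at its height. If no such point is visited twice by the $F$-orbit, the step accounts for boundedly many times. Otherwise the $F$-orbit is periodic and misses the interior of $Q$, so $qb\le1$. As $z\notin A$ we must have $qb=1$, and then the step has $r\le2q=2/b$.
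\end{proof}

\begin{lemma}\label{lem:cut}
Let $W$ be an unstable segment and $\eps>0$. Consider the points $z\in W$ from which some segment in $S$ of length at most $\eps$, whose direction is mapped by $D\Phi(z)$ to a stable direction, leaves the cell of $z$. These points form a set of length at most $C\eps$.
\end{lemma}

\begin{proof}
The segment must reach a line bounding the cell. Other than long sides there are finitely many such lines. They are transversal to $W$, so they account for length $C\eps$. In a long cell, say in phase $0$, the segment and both long sides have gradient $-1/(r\lambda+O(1))$. So the segment can reach a long side only if $z$ is within $C\eps/r^2$ of it. Now sum over $r$.
\end{proof}

\section{Growth lemma}\label{sec:growth}

The \emph{$j$-pieces} of an unstable segment $W\subset S$ are its intersections with $j$-cylinders. Pick $z\in W$ uniformly. Let $W_j$ be the image under $\Phi^j$ of the $j$-piece containing $z$, and let $t_j$ be the time taken by these $j$ steps. Given the first $j$ cells, $\Phi^jz$ is uniform on $W_j$. So $(W_j)$ is a Markov chain. Put
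\[
V_\gamma(W)=|W|^{-3/4}\,d(W)^{-\gamma},\qquad V=V_{1/2}.
\]
These functions are bounded away from zero.

\begin{lemma}\label{lem:growth}
For $\gamma\in\{0,\frac12\}$, every unstable segment $W$ and every $j$,
\[
\E V_\gamma(W_j)\le C\big(\theta^jV_\gamma(W)+1\big).
\]
\end{lemma}

\begin{proof}
A $j$-piece which makes up a fraction $f$ of $W$, and is stretched by $e$, contributes to $\E V_0(W_j)$ the amount
\begin{equation}\label{eq:piece}
f\,(fe|W|)^{-3/4}=f^{1/4}e^{-3/4}V_0(W)\le e^{-3/4}V_0(W).
\end{equation}

\emph{Step 1. We have $\E V_\gamma(W_1)\le CV_\gamma(W)$.} By Lemma \ref{lem:local}(a) it suffices to take $\gamma=0$. Boundedly many $1$-pieces have images which are not full, and \eqref{eq:piece} applies to them. By \eqref{eq:full}, the others contribute at most $C|W|^{-1}\int_Wd^{-3/4}\le C|W|^{-3/4}$.

\emph{Step 2. There are $\eps_N\to0$, and for each $N$ some $\delta>0$, such that $\E V_\gamma(W_N)\le\eps_NV_\gamma(W)$ whenever $W\subset\{d\le\delta\}$.} We take $\delta$ so small that the first $N+4$ steps stay near $A$.

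Suppose first that $H$ is co-twisting. The points whose first $j$ steps are short form a single $j$-piece. If it is stretched by $e\ge\omega^j$, then $d$ falls by a factor of at most $Ce$, by Fact \ref{fact}(c). So it contributes at most $Ce^{-1/4}V_\gamma(W)$ to $\E V_\gamma(W_j)$. A long step costs a further factor $C$, by Step 1. Each later step multiplies $V_\gamma$ by at most $\omega^{-3/4}$, by Lemma \ref{lem:local}(b). Summing over the time of the long step, if there is one, gives $\eps_N=CN\omega^{-N/4}$.

Now suppose that $H$ is counter-twisting. Call a history \emph{regular} if all its long steps produce full segments. At any step, at most two pieces of a given segment can break regularity, and they are stretched by at least $c/(C^N\delta)$. By \eqref{eq:piece} and Step 1, irregular histories contribute at most $C^N\delta^{3/4}V_\gamma(W)$. This is negligible for small $\delta$.

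Along a regular history $q$ is constant. By \eqref{eq:full} and Lemma \ref{lem:local}(c), passing from one full segment to the next multiplies the expectation of $V_\gamma$ by at most $\E\zeta^{-3/4-\gamma}+O(C^N\delta)$. By \eqref{eq:jensen} this is at most some $\theta<1$. The first $N$ steps include $i\ge N/4-1$ long ones. There are at most three steps before the first of them and at most three after the last, and these cost a factor $C$. So regular histories contribute at most $\sum_{i\ge N/4-1}C\theta^iV_\gamma(W)$.

\emph{Step 3. General segments.} Fix $N$, take $\delta$ from Step 2, and let $\delta'$ be much smaller than $\delta$. Constants $C_N$ may depend on these choices. We sort the $N$-pieces of $W$ into three classes.

(i) \emph{Pieces inside the $\delta$-ball about a point of $A$.} These are pieces of the intersection $W'$ of $W$ with that ball. Since $|W'|V_\gamma(W')\le|W|V_\gamma(W)$, they contribute at most $C\eps_NV_\gamma(W)$ in total.

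(ii) \emph{Other pieces which come within $\delta'$ of $A$.} There are at most two for each point of $A$. Each has length at least $\delta/2$, so it is stretched by some $e\le C/\delta$. If $\delta'$ is small enough, its points with $d<\delta'$ can therefore make only short steps. For them $d$ falls by a factor of at most $Ce$. Its other points end at least $C^{-N}\delta'$ from $A$. So these pieces contribute at most $C\omega^{-N/4}V_\gamma(W)+C_N$.

(iii) \emph{Pieces in $\{d\ge\delta'\}$.} By Lemma \ref{lem:complexity} and compactness, there are at most $CN$ of these when $|W|$ is below a threshold depending on $N$ and $\delta'$. They then contribute at most $CN\omega^{-3N/4}V_0(W)$ to $\E V_0(W_N)$. Above the threshold they contribute at most $C_N$, by Step 1. Their contribution to $\E V_{1/2}(W_N)$ is at most $C_N$ times as large.

For a suitable fixed $N$ we conclude that
\[
\E V_0(W_N)\le\tfrac14V_0(W)+C,\qquad \E V_{1/2}(W_N)\le\tfrac14V_{1/2}(W)+CV_0(W)+C .
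\]
Iterating these inequalities and using Step 1 proves the lemma.
\end{proof}

By Lemma \ref{lem:growth} we can fix an even $N$ and a large $C_1$ such that $\E V(W_N)\le\frac12V(W)$ whenever $V(W)>C_1$. Let $\B$ be the set of closed unstable segments in phase $0$ with $V\le C_1$. It is compact, and its members have length and distance from $A$ bounded below. Let $\nu\ge1$ be the first index with $W_\nu\in\B$, and let $\tau=\tau(W)=t_\nu$.

\begin{lemma}\label{lem:times}
We have $\E\,t_j^{5/4}\le Cj^{5/4}V(W)$ and $\E\,\tau^{5/4}\le CV(W)$.
\end{lemma}

\begin{proof}
The mean of $r^{5/4}$ over $W$ is at most $Cd(W)^{-1/2}|W|^{-1}\int_Wd^{-3/4}\le CV(W)$. The first bound follows from Lemma \ref{lem:growth} and Minkowski's inequality. Observing the chain every $N$ steps in phase $0$ gives $\E[V(W_j);\,j<\nu]\le C\theta^jV(W)$. By Minkowski's inequality again, $\|\tau\|_{5/4}\le\sum_j(C\theta^jV(W))^{4/5}$.
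\end{proof}

\begin{lemma}\label{lem:leaves}
Pick $z$ uniformly on an unstable segment $W$, and let $\Gamma$ extend a distance $\eps$ to each side of $z$ in the direction $e^s(z)$. For each $N\ge0$, the probability that $\Gamma$ lies in the $N$-cylinder of $z$ but not in its stable leaf is at most $C(\eps\omega^{-N}/|W|)^{3/4}$. (The $0$-cylinder is $S$.)
\end{lemma}

\begin{proof}
If $\Gamma$ lies in the $j$-cylinder of $z$, then $|\Phi^j\Gamma|\le2\eps\omega^{-j}$. By Lemmas \ref{lem:cut} and \ref{lem:growth}, the probability that $\Gamma$ is first cut at the following step is at most
\[
\E\min\big(1,\,C\eps\omega^{-j}/|W_j|\big)\le C(\eps\omega^{-j})^{3/4}\,\E V_0(W_j)\le C(\eps\omega^{-j}/|W|)^{3/4}.
\]
Sum over $j\ge N$.
\end{proof}

A square can be foliated by unstable segments parallel to an axis. Taking $N=0$, we obtain the following for stable leaves, and by time reversal for unstable leaves.
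\begin{itemize}
\item[($\dag$)] In a square of side $\delta$ in $S$, the proportion of points whose leaf does not extend a distance $\eps$ to both sides is at most $C(\eps/\delta)^{3/4}$.
\end{itemize}

\section{Mapping onto a reference segment}\label{sec:reference}

\begin{prop}\label{prop:mixing}
$H$ is mixing.
\end{prop}

\begin{proof}
Let $\chi$ be a weak accumulation point of $\psi\circ H^n$, where $\psi\in L^2$. We must show that $\chi$ is constant. By Coud\`ene's theorem, off a null set it is constant on stable leaves and on unstable leaves. We work in $S$, in phase $0$.

Given a square of side $\delta$, call the leaf of one of its points \emph{long} if it extends $C_0\delta$ to both sides. Here $C_0$ is so large that long stable and unstable leaves always cross, well away from their ends. Choose $N$ so that the bound in Lemma \ref{lem:leaves} is below $1/100$ when $\eps=C_0|W|$. Let $\Sigma^+$ and $\Sigma^-$ be the unions of the boundaries of the $N$-cylinders of $\Phi$ and $\Phi^{-1}$. In the interior of $S$ they are locally finite unions of stable and unstable segments respectively. Near an interior point outside $\Sigma^+$, at least $99\%$ of the points of every small square have long stable leaves. The same holds for $\Sigma^-$ and unstable leaves.

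Near an interior point outside $\Sigma^+\cup\Sigma^-$, Lemma \ref{lem:ac} and Fubini's theorem now show that $\chi$ takes a single value on $98\%$ of every small square. Two squares which overlap in at least a quarter of each have the same value. Chaining such squares and using the Lebesgue density theorem, we find that $\chi$ is a.e.\ constant on each component of $\operatorname{int}S\setminus(\Sigma^+\cup\Sigma^-)$.

Next take a point of $\Sigma^+\setminus\Sigma^-$ near which $\Sigma^+$ is a single segment. The long unstable leaves which cross this segment nearby fill a set of positive area. By Lemma \ref{lem:ac}, the constants on its two sides agree. The same argument applies with $\Sigma^+$ and $\Sigma^-$ exchanged. The remaining points of $\Sigma^+\cup\Sigma^-$ form a discrete set, which does not disconnect $\operatorname{int}S$. So $\chi$ is constant on $S$.

The same applies to each $\chi\circ H^i$, so $\chi$ is constant on each $H^iS$. These sets cover $R$ up to a null set, and it remains to see that $S\cap H^{-1}S$ has positive area. Choose a point $z'$ on the left side of $S$, not a corner, with $F^{-1}z'\in\operatorname{int}S$. As $Gz'=z'$, all points of $S$ near $z'$ have their $F$-preimage and their $G$-image in $S$.
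\end{proof}

\begin{lemma}\label{lem:reference}
There is an unstable segment $W_*\subset\operatorname{int}S$, in phase $0$, with the following property. Let $\delta>0$ and $W\in\B$. For all large $n$ there is a subsegment of $W$, lying in the interior (relative to $S$) of a $j$-cylinder on which $\Phi^j=H^n$, whose image has its endpoints within $\delta$ of those of $W_*$.
\end{lemma}

\begin{proof}
By ($\dag$) there is $\eps>0$ such that the points whose unstable leaves extend $4\eps$ to both sides, within a fixed compact subset of $\operatorname{int}S$, have positive area. Choose a pair (point, direction) in the support of the distribution of these points and the directions of their leaves. Let $W_*$ extend $\eps$ to each side of that point, in that direction. Then there is a set $B$ of positive area with the following property. For $z'\in B$, the segment extending $4\eps$ to each side of $z'$ lies in its unstable leaf, and the middle quarter of this segment has endpoints within $\delta/2$ of those of $W_*$.

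If $W\subset\partial S$, we first replace it by the image of a small subsegment under $\Phi^2$. By Lemma \ref{lem:leaves} there are $\eps_1>0$ and a compact set $E\subset W$ of positive length, avoiding the ends of $W$, whose stable leaves extend $2\eps_1$ to both sides within a compact subset of $\operatorname{int}S$. Let $B'$ consist of the points on these leaves within $\eps_1$ of $W$ along the leaf. By Lemma \ref{lem:ac} it has positive area.

By Proposition \ref{prop:mixing}, for all large $n$ there is $z\in B'$ with $H^nz=\Phi^jz\in B$. Lemma \ref{lem:local}(a) shows that $j\to\infty$ as $n\to\infty$. Let $\Gamma$ be the preimage under $\Phi^j$ of the segment of length $8\eps$ centred at $\Phi^jz$ in its unstable leaf. Then $\Gamma$ is centred at $z$ and $|\Gamma|\le8\eps\omega^{-j}$.

The $j$-cylinder of $z$ contains both $\Gamma$ and the stable leaf of $z$, so it contains their convex hull. The stable leaf meets $W$ within $\eps_1$ of $z$ and continues for a further $2\eps_1$. Let $W'$ be the subsegment of $W$ which projects along $e^s(z)$ onto the middle quarter of $\Gamma$. Since $\frac14+\frac13<1$, for large $j$ it lies in the interior of the hull. Its image is within $C\omega^{-j}$ of the middle quarter of $\Phi^j\Gamma$, as required.
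\end{proof}

\section{Coupling}\label{sec:coupling}

Let $W$ be an unstable segment and $t\ge0$ a time, an integer or half an odd integer according to the phase of $W$. Write $\langle W,t\rangle$ for the image under $H^{-t}$ of normalised length on $W$. This is a probability measure on $R$. For every stopping index $j$ we have $\langle W,t\rangle=\E\langle W_j,t+t_j\rangle$.

Fix $p=6/5$. For the central limit theorem we need slightly more general observables, namely
\begin{equation}\label{eq:class}
\psi=\psi_1\cdot(\psi_2\circ H^i)-\mu\big(\psi_1\cdot(\psi_2\circ H^i)\big),\qquad\|\psi_1\|,\|\psi_2\|\le1,\quad i\ge0 .
\end{equation}
No constant below depends on $i$. Fix a segment $W^0\in\B$ and put $\Psi(n)=\langle W^0,0\rangle(\psi\circ H^n)$.

\begin{prop}\label{prop:coupling}
For all $W$, $t$ and $n\ge0$,
\[
\big|\langle W,t\rangle(\psi\circ H^n)-\Psi(n)\big|\le C\big(t^p+V(W)\big)(1+n)^{-p}.
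\]
In particular $|\Psi(n+1)-\Psi(n)|\le C(1+n)^{-p}$.
\end{prop}

\begin{proof}
\emph{Step 1. Synchronisation.} Run two independent chains from segments of $\B$, starting at integer times $x_0,x_0'\ge0$. At each integer time $j\ge0$, let $x_j,x_j'\ge0$ be the waiting times until their next visits to $\B$, and regard both chains as known up to those visits. Put $X_j=x_j^p+x_j'^{\,p}$.

If $x_j\ge1$, then $x_j^p$ decreases by at least $x_j^{p-1}$ at the next time. If $x_j=0$, then $x_{j+1}^p$ has bounded conditional mean by Lemma \ref{lem:times}. Hence there is $n_0$ such that the conditional mean of $X_{j+1}$ is at most $X_j-\frac12X_j^{1-1/p}$ whenever $\max(x_j,x_j')>n_0$. By concavity, the conditional $L^p$ norm of $X_{j+1}^{1/p}$ is then at most $X_j^{1/p}-1/(2p)$. So $(j+2pX_j^{1/p})^p$ is a supermartingale up to the first time $T$ with $\max(x_T,x_T')\le n_0$. Thus $\E T^p\le CX_0$.

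For $n\in\mathbb Z$ define
\[
D_n=\sup\big|\langle W,t\rangle(\psi\circ H^n)-\langle W',t'\rangle(\psi\circ H^n)\big|,
\]
the supremum being over $W,W'\in\B$ and integers $0\le t,t'\le n_0$. These numbers are bounded. Now take any two probability mixtures $\pi,\pi'$ of measures $\langle W,t\rangle$. Run each until it reaches $\B$, and then synchronise. This gives
\begin{equation}\label{eq:sync}
|\pi(\psi\circ H^n)-\pi'(\psi\circ H^n)|\le\E D_{n-T},\qquad\E T^p\le C\big(\E_\pi(t+\tau)^p+\E_{\pi'}(t+\tau)^p\big).
\end{equation}

\emph{Step 2. Matching.} Let $U,U'$ be unstable segments in phase $0$ with the same projection to the $y$-axis, and with endpoints within $\delta$ of those of $W_*$. Give each mass $1$. We construct, for every $j$ and in every $j$-cylinder, at most one \emph{matched pair} of subsegments of the images $U_j,U_j'$, with these properties:
\begin{itemize}
\item They have the same projection to the axis along which their length is measured.
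\item They carry equal masses, spread uniformly, with densities no larger than those of the chains $(U_j)$ and $(U_j')$.
\item Their separation and the difference of their gradients are at most $C\delta\omega^{-j}$.
\end{itemize}
To continue a pair, cut both segments into cells and apply $\Phi$. For each cell, keep the parts of the two images which lie over the intersection of their projections. Then lower the larger density to the smaller. Everything else is \emph{released}.

We check the third property in phase $0$. Write the pair as graphs $x=x_1(y)$ and $x=x_2(y)$, with gradients $g_1,g_2$. If the points at heights $y_1,y_2$ have images with the same abscissa, then
\[
(r\lambda+g_2)(y_1-y_2)=x_2(y_1)-x_1(y_1).
\]
So the separation contracts by $\omega$. The new gradients are $1/(r\lambda+g_1)$ and $1/(r\lambda+g_2)$, so their difference contracts too.

Next we bound the mass released at this step. The two stretching factors have ratio $1+O(\delta\omega^{-j})$, so lowering the density releases mass $O(\delta\omega^{-j})$. Consider a point $z$ of the first segment. Suppose it is not within $C\delta\omega^{-j}$ of an end, and not in the exceptional set of Lemma \ref{lem:cut} for $\eps=C\delta\omega^{-j}$. Then the line through $z$ which $D\Phi(z)$ makes vertical meets the second segment inside the cell of $z$. So $\Phi z$ lies over the common projection. By the bound on densities and Lemma \ref{lem:growth}, the released mass is therefore at most
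\begin{equation}\label{eq:released}
C\delta\omega^{-j}+\E\min\big(1,\,C\delta\omega^{-j}/|U_j|\big)\le C(\delta\omega^{-j})^{3/4}.
\end{equation}
It is the same for $U'$. Fix $\delta$ so small that at least half the mass is never released.

Each $U_{j+1}$ releases at most three subsegments, and $|W|V(W)$ is increasing under inclusion. So by Lemmas \ref{lem:growth} and \ref{lem:times}, the integral of $(t_{j+1}+\tau)^{5/4}$ over the mass released at this step is at most $C(j+1)^{5/4}$. Here $\tau$ is the time the released segment takes to reach $\B$. By H\"older's inequality and \eqref{eq:released}, the integral of $(t_{j+1}+\tau)^p$ is at most $C\theta^j$. These bounds are summable.

Finally consider the mass still matched after $j'>2(n+i)$ steps, and pair its points by their common projection. Paired points are joined by a stable segment at step $j'$, hence at all earlier steps. So they are within $C\omega^{-j}$ of each other from step $j$ up to step $j'$. The mass which completes exactly $j$ steps by time $n$ is at most $\mathbb P(t_{j+1}>n)\le C(j+1)^{5/4}n^{-5/4}$. Hence the integrals of $\psi\circ H^n$ over the two matched measures differ by at most
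\[
\sum_jC\omega^{-\kappa j}(j+1)^{5/4}n^{-5/4}\le Cn^{-p}.
\]
Letting $j'\to\infty$, the same holds for the mass which is never released.

\emph{Step 3. Contraction.} Let $W,W'\in\B$ and $t,t'\le n_0$. By Lemma \ref{lem:reference} there is a time $n_1$ at which both $\langle W,t\rangle$ and $\langle W',t'\rangle$ have subsegments mapped onto segments $U,U'$ as in Step 2. The same $n_1$ works for nearby $W,W'$. By compactness of $\B$, we may take $n_1\le C$ and both subsegments of length at least $c$.

Apply Step 2 to equal masses $c$ on $U$ and $U'$, and release the rest of both measures. The parts of $W$ and $W'$ released in this way satisfy the same moment bound, again because $|W|V(W)$ is increasing under inclusion. The total released mass is some $f\le1-c$, the same on both sides. Normalising it and applying \eqref{eq:sync} gives, for $n\ge0$,
\[
D_n\le C(1+n)^{-p}+\sup f\,\E D_{n-T},\qquad f\le1-c,\quad f\,\E T^p\le C .
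\]

Let $N\ge1$ and $M=\max_{0\le n\le n_2}(N+n)^pD_n$. If $T\le n\le n_2$, then $(N+n)^pD_{n-T}\le M(1+T/N)^p$. The event $T>n$ contributes $O((1+n)^{-p})$ to $D_n$. By Minkowski's inequality,
\[
M\le C_N+M\big((1-c)^{1/p}+C/N\big)^p .
\]
For large $N$ this bounds $M$ independently of $n_2$, so $D_n\le C(1+n)^{-p}$.

Now apply \eqref{eq:sync} to $\langle W,t\rangle$ and $\langle W^0,0\rangle$. Since $\E D_{n-T}\le C(1+n)^{-p}+C\,\mathbb P(T>n/2)$, the first claim follows from Lemma \ref{lem:times}. The second is the case $(W,t)=(W^0,1)$.
\end{proof}

\begin{lemma}\label{lem:density}
If $W\in\B$ and $\phi$ is a function on $W$ of H\"older norm at most $1$, then the mean of $\phi\cdot(\psi\circ H^n-\Psi(n))$ over $W$ is at most $C(1+n)^{-p}$ in modulus.
\end{lemma}

\begin{proof}
Let $\phi_j$ be the average of $\phi$ over $j$-pieces, with $\phi_{-1}=0$. Then $\phi=\sum_j(\phi_j-\phi_{j-1})$. The $j$th term is constant on $j$-pieces and is $O(\omega^{-\kappa j})$. By Proposition \ref{prop:coupling} it contributes at most $C\omega^{-\kappa j}\,\E(t_j^p+V(W_j))(1+n)^{-p}$. This is summable by Lemmas \ref{lem:growth} and \ref{lem:times}.
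\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first decompose area into segments. By ($\dag$) and Lemma \ref{lem:ac}, area has positive conditional densities on unstable leaves, and these are affine functions of length. Their logarithmic derivative is multiplied by at least $\omega$ under $\Phi^{-1}$, so it vanishes a.e.\ by Poincar\'e recurrence. The conditional measures are therefore uniform.

Consequently, if $w$ is distributed according to area on $S$, the unstable leaves of $\Phi^jw$ form the chain of section \ref{sec:growth}, and their law depends only on the phase. Almost every leaf has $V<\infty$. Indeed, if the leaf of $w$ has distance zero from $A$, then so do its shrinking preimages; thus $d(\Phi^{-j}w)\to0$, which recurrence excludes a.e. Lemma \ref{lem:growth} gives $\E\min(V,x)\le\E\min(C\theta^jV+C,x)$ for all even $j$ and all $x$. Letting $j\to\infty$ and then $x\to\infty$, we see that $V$ of the leaf is integrable over $S$.

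For a.e.\ $z\in R$, let $w$ be its last visit to $S$ at a time $\le0$. Put $r(z)=r(w)$, and let $t(z)\in(0,r(z)]$ be the time of the next visit $\Phi w$. Let $W(z)$ be the unstable leaf of $\Phi w$. The segments $J(z)=H^{-t(z)}W(z)$ form a partition $\mathcal J$ of $R$ with uniform conditional measures. Let $\tau(z)$ be the integer time $t(z)+\tau(W(z))$ at which the chain started from $W(z)$ reaches $\B$.

\begin{lemma}\label{lem:tail}
We have $m(r\ge n)\le C/n$ and $m(\tau>n)\le C/n$. For $\eps<1/4$,
\[
m(\tau>n,\ r\le\eps n)\le C\eps^{1/8}/n+Cn^{-5/4}.
\]
As $M\to\infty$, the proportion of $z\in\{M\le r<2M\}$ for which $W(z)$ is not full tends to $0$.
\end{lemma}

\begin{proof}
Let $M$ be large and $E_M=\{M\le r<2M\}$. For $z\in E_M$, both $w$ and $\Phi w$ lie in boundedly many squares of side $C/M$. Each $w$ corresponds to between $M-1$ and $2M$ points $z$. So $m(E_M)\le C/M$, which gives the first bound, and by \eqref{eq:long} also $m(E_M)\ge c/M$.

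On $E_M$ we have $d(W(z))\ge c/M$. By ($\dag$), the function $Z=M^{-5/4}V(W(z))$ satisfies $m(E_M\cap\{Z>x\})\le C/(Mx)$. For $M\le n/4$, Lemma \ref{lem:times} gives
\[
m(E_M\cap\{\tau>n\})\le\int_{E_M}\big(CZ(M/n)^{5/4}\big)^{9/10}\,dm\le\frac CM\Big(\frac Mn\Big)^{9/8}.
\]
Points with bounded $r$ contribute $O(n^{-5/4})$, because $V$ is integrable. Summing over dyadic $M$ proves the bounds on $\tau$.

Finally, $W(z)$ is full if the leaf of $w$ extends $C/M^2$ to both sides and $w$ is at least $C/M^2$ from the boundary of the exit sector. By ($\dag$) this fails for a proportion $O(M^{-3/4})$.
\end{proof}

\begin{lemma}\label{lem:limit}
For continuous $\varphi,\psi$ we have $n\int_{\{\tau>n\}}\varphi\cdot\psi\circ H^n\,dm=K_n(\varphi,\psi)+o(1)$.
\end{lemma}

\begin{proof}
A \emph{lane} is a gap together with one of its sides in $R$, oriented in the direction of drift on that side. A wall has one lane, and an interior gap has two opposite lanes. In the counter-twisting case each lane $L$ has successors $L^{(1)},L^{(2)},\dots$, obtained by repeatedly passing to the next wall or to the opposite lane.

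Define a random motion $X_s(\cdot)$ as follows. It starts at $s\in L$ and moves along $L$ with speed $1$. In the co-twisting case it stops at the end of $L$. Otherwise, at the end of each lane it passes to the start of the next, and its speed is multiplied by an independent copy of $\zeta$. Let $T$ be its total duration. The reciprocal of its speed on $L^{(j)}$ has mean $\rho^j$, where $\rho$ is $\rho_0$ or $\rho_I$. Hence
\[
\int_0^\infty\E[\psi(X_s(v));\,v<T]\,dv=\int_{s'\in L,\ s'>s}\psi(s')\,ds'+\sum_{j\ge1}\rho^j\int_{L^{(j)}}\psi\,ds .
\]
Summing over lanes, and noting that $H$ fixes the walls pointwise, we get
\begin{equation}\label{eq:green}
K_n(\varphi,\psi)=\sum_L\int_L\int_0^\infty\varphi(s)\,\E[\psi(H^nX_s(v));\,v<T]\,dv\,ds .
\end{equation}
The map $H^n$ takes only finitely many forms on the gaps, so we may let $n\to\infty$ along a residue class on which it is fixed.

Fix $\eps>0$. By Lemma \ref{lem:tail}, discarding $\{r\le\eps n\}$ changes the left side in the lemma by $O(\eps^{1/8})+o(1)$. A point $z$ with $r>\eps n$ lies beside a lane, at position $s$ and height $v/(\lambda n)$. Up to a set of area $o(1/n)$, these points are described by $s\in L$ and $0<v<\ell/\eps$. In these variables $dm=ds\,dv/n$. Again by Lemma \ref{lem:tail}, we may assume that $W(z)$ is full.

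Fix an integer $M$. Counting the step in progress, let $t_*$ be the time at which $z$ completes $M$ long steps in the counter-twisting case, or $M$ steps in the co-twisting case. The pair $(s,v)$ varies by $o(1)$ on $J(z)$, and $z$ is uniform on $J(z)$. Apply the remark after \eqref{eq:jensen} inductively. It shows that the ratios of the heights of successive long steps converge in law to independent copies of $\zeta$, independent of $(s,v)$. A lane is crossed at height $h$ in time $\ell/(\lambda h)+O(1)$, and short steps take bounded time.

It follows that $t_*/n$ converges in law to $T_M/v$, where $T_M$ is the time $X_s$ spends on its first $M$ lanes. Jointly with this, on $\{t_*>n\}$ the point $H^nz$ converges in law to $H^nX_s(v)$. For large $n$ the segments visited up to time $t_*$ are too close to $A$ to lie in $\B$, so $\tau>t_*$. Therefore $\{r>\eps n,\ t_*>n\}$ contributes, in the limit, the integral \eqref{eq:green} restricted to $v<\min(T_M,\ell/\eps)$.

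It remains to bound the set where $t_*\le n<\tau$. The time $t_*$ comes between $M-1$ and $4M$ steps after $W(z)$, and $V(W(z))\le C(n/v)^{5/4}$. By Lemmas \ref{lem:growth} and \ref{lem:times}, the conditional probability that $\tau-t_*>\delta n$ is at most $C\theta^M(\delta v)^{-5/4}+o(1)$. The set where $1-\delta\le T_M/v\le1$ has measure at most $C\delta/\eps$ in the variables $(s,v)$. Hence
\[
\limsup_{n\to\infty}\ n\,m(r>\eps n,\ t_*\le n<\tau)\le\frac{C\delta}{\eps}+C\int_0^{C/\eps}\min\big(1,\,\theta^M(\delta v)^{-5/4}\big)\,dv .
\]
Let $M\to\infty$, then $\delta\to0$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\psi$ be as in \eqref{eq:class}. For the moment let $\varphi$ be any measurable function whose restriction to each element of $\mathcal J$ has H\"older norm at most $1$. Put $m_t=m(\tau=t)$ and $\varphi_t=\int_{\{\tau=t\}}\varphi\,dm$.

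The set $\{\tau=t\}$ is a union of segments which $H^t$ maps affinely onto members of $\B$. By Fact \ref{fact}, $H^{-t}$ does not lengthen them, so $\varphi\circ H^{-t}$ is H\"older on them with bounded norm. Lemma \ref{lem:density} gives
\[
\int\varphi\cdot\psi\circ H^n\,dm=\int_{\{\tau>n\}}\varphi\cdot\psi\circ H^n\,dm+\sum_{t=1}^n\Big(\varphi_t\Psi(n-t)+O\big(m_t(1+n-t)^{-p}\big)\Big).
\]
For $t\le n/2$ we have $\Psi(n-t)=\Psi(n)+O(tn^{-p})$. By Lemma \ref{lem:tail}, $\sum_{t\le n}t\,m_t\le C\log n$ for $n\ge2$. Hence
\begin{multline}\label{eq:renewal}
\int\varphi\cdot\psi\circ H^n\,dm=\int_{\{\tau>n\}}\varphi\cdot\psi\circ H^n\,dm+\Psi(n)\int_{\{\tau\le n/2\}}\varphi\,dm\\
+O\Big(n^{-p}\log n+\sum_{n/2<t\le n}m_t\big(|\Psi(n-t)|+(1+n-t)^{-p}\big)\Big).
\end{multline}
The first term on the right and the error are both $O(1/n)$. Taking $\varphi=1$, for which the left side vanishes, shows that $\Psi(n)=O(1/n)$. So for every $\varphi$ as above,
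\begin{equation}\label{eq:upper}
\Big|\int\varphi\cdot\psi\circ H^n\,dm\Big|\le C/n .
\end{equation}
This includes the uniform bound in the theorem.

Now let $\varphi,\psi$ be H\"older of mean zero. Then $\int_{\{\tau\le n/2\}}\varphi\,dm=O(1/n)$, so the second term in \eqref{eq:renewal} is $O(n^{-2})$. For any fixed $N$, the sum in \eqref{eq:renewal} is at most $C/(Nn)+C\,m(n-N<\tau\le n)$. Lemma \ref{lem:limit}, applied to constant functions, shows that $n\,m(\tau>n)$ converges. Hence $m(n-N<\tau\le n)=o(1/n)$. As $N$ is arbitrary, the sum is $o(1/n)$. The first term is given by Lemma \ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Summing the correlations in Theorem \ref{thm:rate} gives
\begin{equation}\label{eq:var}
\E(S_n\varphi)^2=(2\sigma^2+o(1))\,n\log n .
\end{equation}
The walls contribute $\frac12\sum_{i=0}^3\sum_{j\in\mathbb Z}\rho_0^{|j|}I_i(\varphi)I_{i+j}(\varphi)$ to $\bar K(\varphi,\varphi)$. This form is positive definite, since the Poisson kernel is positive. Each orbit of interior gaps contributes a positive multiple of the square of the integral of $\varphi$ over it. This proves the last claim.

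For the limit law we use Bernstein's blocks, and assume $\|\varphi\|\le1$. Let $\mathcal F_i$ be the $\sigma$-algebra of the partition $H^{-i}\mathcal J$. It records the itinerary up to the end of the step in progress at time $i$, so it increases with $i$. We claim that, for $\psi$ as in \eqref{eq:class},
\begin{equation}\label{eq:cond}
\big\|\E[\psi\circ H^n\mid\mathcal F_0]\big\|_1\le C/n,\qquad
\big\|\varphi-\E[\varphi\mid\mathcal F_n]\big\|_1\le C/n .
\end{equation}
The first bound is \eqref{eq:upper}, tested against the sign of the conditional expectation. For the second, suppose that $z$ visits $S$ exactly $j$ times during $[0,n]$. Then $\varphi$ varies by at most $C\omega^{-\kappa j}$ on the element of $H^{-n}\mathcal J$ containing $z$. Also some step occupies at least $n/(j+1)$ of the interval $[0,n]$, so it is in progress at one of $O(j+1)$ fixed times. By invariance and Lemma \ref{lem:tail}, this has probability at most $C(j+1)^2/n$. Summing over $j$ proves the claim.

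Fix $0<\eps<\frac12$. Split $[0,n)$ into blocks of lengths alternately $\lfloor(1-\eps)\sqrt n\rfloor$ and $\lfloor\eps\sqrt n\rfloor$. The remainder has length $O(\sqrt n)$ and is negligible. Consider one of the two families of blocks, with lengths $\lfloor\vartheta\sqrt n\rfloor$, where $\vartheta\in\{\eps,1-\eps\}$. Let $X_j$ be the sum of $\varphi\circ H^i$ over its $j$th block. Let $\mathcal G_j$ be the $\sigma$-algebra $\mathcal F_i$ at the middle of the space following that block, and $\mathcal G_0=\mathcal F_{-n}$. Put
\[
Y_j=\E[X_j\mid\mathcal G_j]-\E[X_j\mid\mathcal G_{j-1}].
\]
These are martingale differences, bounded by $C\sqrt n=o(\sqrt{n\log n})$. Applying \eqref{eq:cond} to each term of $X_j$ and of $X_j^2$ gives
\[
\|X_j-Y_j\|_1\le C_\eps,\qquad\big\|\E[X_j^2\mid\mathcal G_{j-1}]-\E X_j^2\big\|_1\le C_\eps\sqrt n .
\]
The first of these also gives $\|X_j^2-Y_j^2\|_1\le C_\eps\sqrt n$.

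There are $(1+o(1))\sqrt n$ blocks in the family, so $\sum_j(X_j-Y_j)=O(\sqrt n)$ in $L^1$. By \eqref{eq:var}, in $L^1$,
\[
\sum_j\E[Y_j^2\mid\mathcal G_{j-1}]=(2\sigma^2+o(1))\,\vartheta n\log\sqrt n+O(n)=(\vartheta\sigma^2+o(1))\,n\log n .
\]
By the martingale central limit theorem, $\sum_jX_j/\sqrt{n\log n}$ converges in law to $\mathcal N(0,\vartheta\sigma^2)$. This holds for both families, and letting $\eps\to0$ completes the proof.
\end{proof}

\section{Final remarks}

Theorem \ref{thm:rate} also identifies the unmixed residue of a stirred scalar $\varphi$ of mean zero. Tested against H\"older functions, $\varphi\circ H^{-n}$ is to leading order $1/n$ times a signed measure on the gaps, minus the uniform measure of equal mass. The interior gaps contribute at the same order as the walls, and they can make the leading coefficient oscillate with $n$. Each factor $\rho$ accounts for one further passage along a gap, an effect which is absent for co-twisting maps.

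Our arguments do not cover the critical value $\alpha\beta=-4$, where $\omega=1$. In the symmetric family, periodic segments with parabolic derivative then appear inside $S$ \cite{MH23}. We expect them to act as further gaps and to add a term to $K_n$, but we have not proved this. We have also used the linearity of the shears throughout, through the convexity of cylinders and the absence of distortion, so nonlinear twists would need additional estimates.

\begin{thebibliography}{BMT21}
\bibitem[BCD11]{BCD11} P. B\'alint, N. Chernov, D. Dolgopyat. Limit theorems for dispersing billiards with cusps. \emph{Comm. Math. Phys.} 308 (2011).
\bibitem[BE80]{BE80} R. Burton, R. W. Easton. Ergodicity of linked twist maps. In \emph{Global Theory of Dynamical Systems}, Lecture Notes in Math. 819, Springer, 1980.
\bibitem[BG06]{BG06} P. B\'alint, S. Gou\"ezel. Limit theorems in the stadium billiard. \emph{Comm. Math. Phys.} 263 (2006).
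\bibitem[BL02]{BL02} X. Bressaud, C. Liverani. Anosov diffeomorphisms and coupling. \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem[BMT21]{BMT21} H. Bruin, I. Melbourne, D. Terhesiu. Sharp polynomial bounds on decay of correlations for multidimensional nonuniformly hyperbolic systems and billiards. \emph{Ann. H. Lebesgue} 4 (2021).
\bibitem[CM06]{CM06} N. Chernov, R. Markarian. \emph{Chaotic Billiards}. American Mathematical Society, 2006.
\bibitem[Cou07]{Cou07} Y. Coud\`ene. On invariant distributions and mixing. \emph{Ergodic Theory Dynam. Systems} 27 (2007).
\bibitem[CZ09]{CZ09} N. Chernov, H.-K. Zhang. On statistical properties of hyperbolic systems with singularities. \emph{J. Stat. Phys.} 136 (2009).
\bibitem[Gou04]{Gou04} S. Gou\"ezel. Sharp polynomial estimates for the decay of correlations. \emph{Israel J. Math.} 139 (2004).
\bibitem[HH80]{HH80} P. Hall, C. C. Heyde. \emph{Martingale Limit Theory and its Application}. Academic Press, 1980.
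\bibitem[Lin92]{Lin92} T. Lindvall. \emph{Lectures on the Coupling Method}. Wiley, 1992.
\bibitem[LW95]{LW95} C. Liverani, M. Wojtkowski. Ergodicity in Hamiltonian systems. \emph{Dynamics Reported} 4 (1995).
\bibitem[MH23]{MH23} J. Myers Hill. The Bernoulli property for counter-twisting linked twist maps. arXiv:2312.08002.
\bibitem[Pat23]{Pat23} A. Pathak. Ergodicity in the linked twist map with oppositely oriented shears. arXiv:2307.08124.
\bibitem[Prz83]{Prz83} F. Przytycki. Ergodicity of toral linked twist mappings. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 16 (1983).
\bibitem[Sar02]{Sar02} O. Sarig. Subexponential decay of correlations. \emph{Invent. Math.} 150 (2002).
\bibitem[SOW06]{SOW06} R. Sturman, J. M. Ottino, S. Wiggins. \emph{The Mathematical Foundations of Mixing}. Cambridge University Press, 2006.
\bibitem[SS13]{SS13} R. Sturman, J. Springham. Rate of chaotic mixing and boundary behavior. \emph{Phys. Rev. E} 87 (2013).
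\bibitem[SS14]{SS14} J. Springham, R. Sturman. Polynomial decay of correlations in linked-twist maps. \emph{Ergodic Theory Dynam. Systems} 34 (2014).
\bibitem[VZ16]{VZ16} S. Vaienti, H.-K. Zhang. Optimal bounds for decay of correlations and $\alpha$-mixing for nonuniformly hyperbolic dynamical systems. arXiv:1605.01793.
\bibitem[Woj80]{Woj80} M. Wojtkowski. Linked twist mappings have the K-property. \emph{Ann. New York Acad. Sci.} 357 (1980).
\bibitem[You99]{You99} L.-S. Young. Recurrence times and rates of mixing. \emph{Israel J. Math.} 110 (1999).
\end{thebibliography}

\end{document}
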